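\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\Rbar}{\bar\R}
\newcommand{\Rb}{\mathcal R_b}
\newcommand{\Al}{\mathcal A}
\newcommand{\La}{\mathcal L}
\newcommand{\Ed}{\mathcal E}
\newcommand{\ns}[1]{{}^*\!#1}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\intro}[1]{\textbf{#1}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Rel}{Rel}
\renewcommand{\labelenumi}{\textup{(\Roman{enumi})}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{proviso}{Proviso}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
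\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\title{Cantor sets which do not define the natural numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the real field, expanded by the base $b$ Cantor sets of all
Sturmian subshifts, all interval exchanges satisfying Keane's condition, and all
primitive substitutions on two letters, does not define the natural numbers.
This follows from a general theorem on infinite products of matrices.
The corresponding statement for substitutions on three letters is false.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Rbar$ be the field of real numbers; ``definable'' allows parameters.
An expansion of $\Rbar$ is \intro{i-minimal} if each definable subset of $\R$
without interior is nowhere dense.
Such a structure cannot define~$\N$.
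Building on \cite{Hie10}, Fornasiero \cite{For11} developed a dimension theory
for the expansions of $\Rbar$ which do not define $\N$, and conjectured that
their open core is i-minimal.
This statement, now known as Miller's conjecture, has just been proved by
Hieronymi and Walsberg \cite{HW26}.
Thus, for a closed set $E$, the structure $\pair{\Rbar,E}$ either is i-minimal or
defines all projective sets.

The dichotomy does not say on which side a given $E$ lies.
Among countable sets there are natural examples on both sides: $\pair{\Rbar,2^\Z}$
is i-minimal \cite{Dri85}, while $\pair{\Rbar,2^\Z,3^\Z}$ defines $\N$
\cite{Hie10}.
For Cantor sets the picture has been one-sided.
A Cantor subset of $\R$ of positive Minkowski or Assouad dimension defines $\N$
\cite{FHM13,HM20}.
Cantor sets which do not define $\N$ were obtained by Friedman, Kurdyka, Miller
and Speissegger \cite{FKMS10} and by Hieronymi \cite{Hie18}, but they are built
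for the purpose, from a sequence of scales chosen to shrink very fast.
To our knowledge, no Cantor set arising in dynamics was known to be on the tame
side.

We prove that many classical Cantor sets of zero entropy are tame, and that they
are tame all together.
Fix an integer $b\geq2$.
Given a finite alphabet $\Al$, a subshift $X\subseteq\Al^\N$ and a map
$\varphi:\Al\to\R$, let
\[
K(X,\varphi)\coloneqq\Bigl\{\,\sum_{n\geq0}\varphi(x_n)\,b^{-n-1}: x\in X\,\Bigr\}.
\]
If $X$ is infinite and minimal, and $\varphi$ is an injection into
$\{0,\dots,b-1\}$, this is a Cantor set, invariant under multiplication by $b$
modulo~$1$.

\begin{theorem}\label{thm:dyn}
There is an i-minimal expansion $\Rb$ of $\pair{\Rbar,b^\Z}$ which defines
$K(X,\varphi)$, for every $\varphi$ and every $X$ of the following kinds.
\begin{enumerate}
\item $X$ is Sturmian, or Arnoux--Rauzy, or the coding of an interval exchange
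satisfying Keane's condition; more generally, $X$ is infinite, minimal and
eventually dendric.
\item $X$ is generated by a primitive substitution, such that the images of
distinct letters begin with distinct letters.
\item $X$ is generated by any primitive substitution on two letters.
\end{enumerate}
Moreover, $\Rb$ defines the set of Sturmian numbers of all slopes,
\[
S\coloneqq\Bigl\{\,\sum_{n\geq0}\bigl(\lfloor(n+1)\alpha+\rho\rfloor-
\lfloor n\alpha+\rho\rfloor\bigr)b^{-n-1}: 0\leq\alpha<1,\ \rho\in\R\,\Bigr\},
\]
and every set $\{\sum_k\varepsilon_kb^{-n_k}:\varepsilon_k\in\{0,1\}\}$, where the
$n_k$ are positive integers with $\inf_k n_{k+1}/n_k>1$.
\end{theorem}

In particular, the Fibonacci, Tribonacci, Thue--Morse and period doubling Cantor
sets do not define $\N$.
For $b=2$, the closure of $S$ contains the Denjoy minimal sets of the doubling
map, and the external angles of the main cardioid of the Mandelbrot set (see
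\cite{BS94}).

One might suspect that low complexity alone is responsible for
Theorem~\ref{thm:dyn}.
This is not so, and ``two letters'' in (III) is optimal.

\begin{theorem}\label{thm:three}
Let $X$ be generated by the primitive substitution
\[
0\mapsto011,\qquad 1\mapsto122,\qquad 2\mapsto002.
\]
Let $K$ be the union of the three sets $K(X,\varphi_a)$, where $\varphi_a$ is the
characteristic function of the letter $a$.
If $b$ is not a power of $2$, then $\pair{\Rbar,b^\Z,K}$ defines~$\N$.
\end{theorem}

What the sets of Theorem~\ref{thm:dyn} have in common is that their points can be
computed by quadratically convergent products of matrices, whose entries have few
nonzero digits.

\begin{definition}\label{def:lac}
A rational number is \intro{$(c,H)$-sparse} if it is a quotient of two sums, each
of at most $c$ terms $\pm b^{n}$, with $n\in\Z$ and $|n|\leq H$.
Given an integer $c\geq2$, a sequence $(M_j)_{j\in\N}$ of $c\times c$ matrices is
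\intro{$c$-lacunary} if, for every $j$, the entries of $M_j$ are
$(c,c2^j)$-sparse, and
\[
\|M_j-I\|\leq c\,b^{-2^j}.
\]
Let $E_c$ be the set of all entries of the products $M_0M_1M_2\cdots$ of all
$c$-lacunary sequences.
Let $\Rb$ be the expansion of $\Rbar$ by all subsets of all Cartesian powers of the
sets $D_c\coloneqq E_c\cup b^\Z$, for $c\geq 2$.
\end{definition}

No relation between the different $M_j$ is required.
The following is our main result.

\begin{theorem}\label{thm:main}
$\Rb$ is i-minimal.
More precisely, if a subset of $\R$ is definable in $\Rb$ and has empty interior,
then its closure has Hausdorff dimension~$0$.
\end{theorem}

Hence, the results on i-minimal structures in \cite{Mil05,For11,HM20} apply to
$\Rb$: for instance, every definable set is Lebesgue measurable, and its Hausdorff
and Assouad dimensions are the same integer.
We also get a statement with no logic in it.

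\begin{corollary}\label{cor:rational}
Let $K$ be any of the sets in Theorem~\ref{thm:dyn}, and $f$ be a rational
function in $m$ variables with real coefficients.
Then, the set of values of $f$ on $K^m$ is nowhere dense.
\end{corollary}

By work of Friedman and Miller (Fact~\ref{fact:FM}), the problem is to control
semialgebraic images of $D_c^m$.
This cannot be done by counting, since a quotient of two very small numbers may a
priori be anything.
We must determine the leading term of a polynomial in points of $E_c$, however
much cancellation takes place, and there is no separation of scales to help us.
We show that each cancellation produces a new exact linear relation among the
entries of a partial product (Lemma~\ref{lem:lift}); this can happen only
finitely many times (Proposition~\ref{prop:lead}).

Lemma~\ref{lem:lift} follows the pattern of Mahler's method in transcendence
theory: an auxiliary function is found by linear algebra, and a Liouville
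inequality forces it to vanish.
It is modelled on the lifting theorem of Philippon \cite{Phi15} and on its proof
by Adamczewski and Faverjon \cite{AF23}.
Here, however, there is no functional equation, and the relation to be lifted is
only approximate.

Our results concern integer bases and the pure real field, and they do not
classify the substitutions on three or more letters; see
\S\ref{sec:questions}.

\section{Preliminaries}

\begin{proviso}
$b\geq2$ is a fixed integer, and $t\coloneqq1/b$.
All constants may depend on~$b$.
\end{proviso}

\begin{notation}
$\|M\|$ is the operator norm for the maximum norm.
Given a lacunary sequence $(M_j)$, we put $P_j\coloneqq M_0\cdots M_{j-1}$ and
$P_\infty\coloneqq\lim_jP_j$.
For $D\subseteq\R$, we write $\pair{\Rbar,D}^\#$ for the expansion of $\Rbar$ by
all subsets of all Cartesian powers of~$D$.
\end{notation}

We need two results on definability.
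The second one is used only in \S\ref{sec:path}.

\begin{fact}[\cite{FM01}; {\cite[1.11]{FKMS10}}]\label{fact:FM}
Let $D\subseteq\R$ be such that $f(D^m)$ has empty interior, for every $m$ and
every semialgebraic $f:\R^m\to\R$.
Then, every subset of $\R$ which is definable in $\pair{\Rbar,D}^\#$ and has empty
interior is contained in a finite union of sets $\cl(f(D^m))$, with $f$
semialgebraic.
\end{fact}

\begin{fact}[\cite{Hie10} and {\cite[Theorem~1.13]{For11}}; see also \cite{HM20}]
\label{fact:dim}
Let $D\subseteq\R$ be closed and nowhere dense, and $f$ be a polynomial in $m$
variables.
If $f(D^m)$ is somewhere dense, then $\pair{\Rbar,D}$ defines $\N$.
\end{fact}

\begin{remark}\label{rem:sparse}
Sums, differences, products and quotients of two $(c,H)$-sparse numbers are
$(2c^2,2H)$-sparse.
A $(c,H)$-sparse number has denominator at most $c\,b^{2H}$.
\end{remark}

\begin{lemma}\label{lem:basic}
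There are positive integers $C$ and $G$, depending only on $c$, such that for
every $c$-lacunary sequence and all $j\leq J\leq\infty$ with $j\in\N$:
\begin{enumerate}
\item $\|P_J\|\leq C$ and $\|P_J-P_j\|\leq C\,t^{2^j}$;
\item the entries of $P_j$ have a common denominator at most $b^{G2^j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(I) holds because $\prod_l(1+ct^{2^l})$ converges and $P_{l+1}-P_l=P_l(M_l-I)$.
For (II), the entries of $M_l$ have a common denominator at most
$(c\,b^{2c2^l})^{c^2}\leq b^{3c^32^l}$; take $G\coloneqq3c^3$.
\end{proof}

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item $E_c$ is compact, and $E_c\subseteq E_{c+1}$.
Every rational number belongs to some $E_c$.
\item For every $c$ there is $c'$ such that $E_c\cdot E_c\subseteq E_{c'}$.
\item $E_c^m$ has Hausdorff dimension $0$, for every $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(I) The $c$-lacunary sequences form a product of finite sets, on which $P_\infty$
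is continuous by Lemma~\ref{lem:basic}.
For the inclusion, add a $1\times1$ identity block.
For the last assertion, take $M_j=I$ for $j>0$.

(II) Use the Kronecker products $M_j\otimes M_j'$, padded with an identity block.

(III) There are at most $(4c2^l+3)^{2c}$ numbers which are $(c,c2^l)$-sparse.
Thus, for $j\geq1$, $P_j$ takes at most $2^{Cj^2}$ values, with $C$ depending
only on $c$.
By Lemma~\ref{lem:basic}, after enlarging $C$, the set $E_c^m$ is covered by
$2^{Cmj^2}$ cubes of side $Ct^{2^j}$.
\end{proof}

The next lemma is a well-known consequence of the theorem of Fine and Wilf (see
\cite{Lot02} for the latter).

\begin{lemma}\label{lem:AP}
The occurrences of a word $W$ in another word which start in a given interval of
length at most $|W|/2$ form an arithmetic progression.
\end{lemma}
\begin{proof}
Let $q$ be the least period of $W$, and $d\leq|W|/2$ be the distance between two
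consecutive such occurrences.
Then, $d$ is a period of $W$, and $q$ divides $d$ by the theorem of Fine and Wilf.
Hence, the word covered by the two occurrences has period $q$, and so $d=q$.
\end{proof}

\section{Linear relations and leading terms}

Let $\ns\R$ be the ultrapower of $\R$ by a nonprincipal ultrafilter on $\N$; we use
the transfer principle freely.
We denote by $\st(y)$ the standard part of a finite $y\in\ns\R$.
We write $y\approx z$ if $y-z$ is infinitesimal, $y\sim z$ if $y/z\approx1$, and
$y=O(z)$ if $y/z$ is finite.
For vectors and matrices these notions are understood entrywise.

\begin{definition}
Let $k$ be a subfield of $\R$.
An element $y\in\ns\R$ \intro{has a leading term over $k$} if $y=0$, or
$y\sim\kappa\,t^N$ for some nonzero $\kappa\in k$ and some $N\in\ns\Z$.
\end{definition}

The elements with a leading term over $k$ are closed under products and
quotients, and the finite ones have their standard part in $k$.
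Given finitely many of them, not all zero, we can \intro{normalize} them: that is,
multiply them by one and the same $t^N$, so that they are all finite and not all
infinitesimal.

Let $\Gamma$ be the ordered group $\ns\Z/\Z$, and $\bar N\in\Gamma$ be the class of
$N$.
The line $B_{\bar N}\coloneqq\Q\,t^N$ depends only on $\bar N$.
Let
\[
B\coloneqq\sum_{\gamma\in\Gamma}B_\gamma\subseteq\ns\R ,
\]
and let $\F$ be the field of fractions of the ring $B$.
If $\gamma<\delta$, the elements of $B_\delta$ are infinitesimal with respect to
the nonzero elements of $B_\gamma$.
Therefore, the sum is direct, and $B$ is graded by $\Gamma$.
The \intro{support} of an element (or of a matrix) over $B$ is the finite set of
degrees of its nonzero components.
A nonzero element of $B$ is $\sim$ to its component of least degree.
Thus, it is finite iff its support lies in $\Gamma_{\geq0}$; moreover, every
element of $\F$ has a leading term over~$\Q$.

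\begin{remark}\label{rem:normal}
Let $f\in\F$ be finite, and be a quotient of two elements of $B$ with at most $s$
nonzero components each.
Dividing both by the lowest component of the denominator, we get $f=f_1/f_2$,
where $f_1,f_2\in B$ are finite, have at most $s$ nonzero components each, and
$f_2\approx1$.
\end{remark}

\begin{proviso}
Until Corollary~\ref{cor:lead}, we fix a standard $c$, an internal $c$-lacunary
sequence $(M_j)_{j\in\ns\N}$, and a row vector $u\in\Z^c$.
We put $p_J\coloneqq uP_J$, for $J\in\ns\N\cup\{\infty\}$.
Elements of $\F^c$ are columns.
\end{proviso}

We call $J$ \intro{large} if $J=\infty$ or $J\in\ns\N\setminus\N$.
For large $J$, define
\[
\Rel_J\coloneqq\{w\in\F^c: p_Jw=0\},\qquad
V_J\coloneqq\{\st(w): w\in\Rel_J\text{ finite}\}.
\]
Notice that $V_J$ is a linear subspace of $\Q^c$.
If $j\in\ns\N\setminus\N$, then $M_j$ has entries in $\F$, $M_j\approx I$, and
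$\Rel_j=M_j\Rel_{j+1}$.
Hence,
\begin{equation}\label{eq:V}
V_j=V_{j+1}.
\end{equation}

\begin{lemma}[Lifting]\label{lem:lift}
Let $j\in\ns\N\setminus\N$, and let $w\in\F^c$ be finite.
If $p_jw=O(t^{2^j})$, then $\st(w)\in V_j$.
\end{lemma}
\begin{proof}
Let $G$ be as in Lemma~\ref{lem:basic}, and $g\coloneqq G+1$.
Let $n$ be a standard integer, to be chosen in Claim~1.
Put $i\coloneqq j-n$ and $L\coloneqq2^i$.

By Remark~\ref{rem:normal}, there are $d_i,\dots,d_j\in B$, all $\approx1$, such
that $d_lM_l$ (for $i\leq l<j$) and $d_jw$ have entries in $B$.
Let $\Lambda_i,\dots,\Lambda_j\subseteq\Gamma_{\geq0}$ be their respective supports,
with $0$ added.
Taking for $d_l$ the product of the denominators given by that remark, we have
$|\Lambda_l|\leq s$, where $s\in\N$ depends on $c$ and $w$ but not on~$n$.
Define
\[
v\coloneqq(d_iM_i)\cdots(d_{j-1}M_{j-1})(d_jw)\in B^c .
\]
The support of $v$ is contained in $\Lambda\coloneqq\Lambda_i+\dots+\Lambda_j$.
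Moreover,
\begin{equation}\label{eq:v}
v\approx w,\qquad p_iv=d_i\cdots d_j\,p_jw=O(t^{2^nL}).
\end{equation}
For $h\in\N$, let $h\Lambda$ be the set of sums of $h$ elements of $\Lambda$, and
\[
Q_h\coloneqq\{\gamma\in h\Lambda:\gamma\leq hg\bar L\}.
\]
Since $0\in\Lambda$, we have $\{0\}=Q_0\subseteq Q_1\subseteq\cdots$.

\smallskip
\emph{Claim 1.} If $n$ is large enough, there is $h\in\N$ such that
$(h+1)g\leq2^n$ and $c\,|Q_{h+1}\setminus Q_h|<|Q_h|$.

Let $H\coloneqq\lfloor2^n/g\rfloor$.
If no $h<H$ works, then $|Q_H|\geq(1+1/c)^H$.
On the other hand, $|H\Lambda_l|\leq(H+1)^s$ for each $l$, and so
$|Q_H|\leq(H+1)^{s(n+1)}$.
The logarithm of the lower bound is of order $2^n$, and that of the upper bound is
of order $n^2$.
This is absurd for large $n$.
Fix $n$ and $h$ as in the claim.

\smallskip
\emph{Claim 2.} There is a nonzero $q\in B$, with support in $Q_h$, such that
$qv=v'+v''$, where all degrees in $v'$ are at most $hg\bar L$, and all degrees in
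$v''$ are greater than $(h+1)g\bar L$.

The elements $q$ with support in $Q_h$ form a $\Q$-vector space of dimension
$|Q_h|$.
We require that the components of $qv$ of degree in $Q_{h+1}\setminus Q_h$ vanish.
These are $c\,|Q_{h+1}\setminus Q_h|$ linear conditions, so by Claim~1 there is a
solution $q\neq0$.
The support of $qv$ lies in $(h+1)\Lambda$.
Thus, each of its elements which is at most $(h+1)g\bar L$ belongs to $Q_{h+1}$,
and therefore to $Q_h$.
This proves the claim.

\smallskip
\emph{Claim 3.} $p_iv'=0$.

Both $q$ and $p_i$ are finite.
By \eqref{eq:v} and the previous claims,
\[
p_iv'=q\,p_iv-p_iv''=O(t^{(h+1)gL}).
\]
By Lemma~\ref{lem:basic}, there is $\Delta\in\ns\N$, with $1\leq\Delta\leq b^{GL}$,
such that $\Delta p_i$ has entries in $\ns\Z$.
The degrees in $v'$ are at most $hg\bar L$, and its components are finitely many
standard rational multiples of powers of $t$.
Hence, there is a standard $m\geq1$ such that $m\,b^{hgL}v'$ has entries in
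$\ns\Z$.
So, $m\Delta\,b^{hgL}\,p_iv'$ belongs to $\ns\Z$, and it is
$O(b^{GL-gL})=O(t^L)$.
Since $L$ is infinite, it is~$0$.

\smallskip
Finally, $q\neq0$ and its degrees are at most $hg\bar L$, so $1/q=O(b^{hgL})$.
Thus, $v''/q=O(t^{gL})$ is infinitesimal, and $v'/q\approx v\approx w$.
By Claim~3, $v'/q\in\Rel_i$.
Therefore, $\st(w)\in V_i$, and $V_i=V_j$ by \eqref{eq:V}.
\end{proof}

From now on, $k$ is the subfield of $\R$ generated by $\bigcup_cE_c$.

\begin{proposition}\label{prop:lead}
For every large $J$ and every $w\in\F^c$, the element $p_Jw$ has a leading term
over $k$.
\end{proposition}
\begin{proof}
Assume not, and choose a counterexample $\pair{J,w}$ with $\dim V_J$ maximal.
Let $y\coloneqq p_Jw$; then, $y\neq0$.

First, we reduce to the case when
\begin{equation}\label{eq:orth}
w\text{ is finite and }\st(w)\notin V_J.
\end{equation}
Choose finite $e_1,\dots,e_r\in\Rel_J$ whose standard parts form a basis of $V_J$.
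Complete these standard parts to a basis of $\Q^c$ with vectors
$e_{r+1},\dots,e_c\in\Q^c$.
The determinant of $e_1,\dots,e_c$ is not infinitesimal, so we can write
$w=\sum_aw_ae_a$, with $w_a\in\F$.
Dropping the terms with $a\leq r$ does not change $y$.
Normalizing $w_{r+1},\dots,w_c$ multiplies $y$ by a power of $t$, and
gives~\eqref{eq:orth}.

Since $P_J\approx P_\infty$ and $E_c$ is compact, $\st(p_J)$ has entries in $k$.
If $y$ were not infinitesimal, we would have $y\sim\st(p_J)\st(w)\in k$.
Thus, $y$ is infinitesimal, and there is an infinite $j_0\in\ns\N$ such that
\[
t^{2^{j_0+1}}<|y|\leq t^{2^{j_0}}.
\]
Let $j\coloneqq\min(J,j_0+2)$.
Either $j=J$, or $y-p_jw=O(t^{2^{j_0+2}})$ by Lemma~\ref{lem:basic}.
In both cases $p_jw\sim y$, and so $\pair{j,w}$ is also a counterexample.

Put $l\coloneqq j-2$.
Then, $l\leq j_0$ and $p_J-p_l=O(t^{2^l})$.
Hence, $p_lw=O(t^{2^l})$, and $p_le=O(t^{2^l})$ for every finite $e\in\Rel_J$.
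By Lemma~\ref{lem:lift}, $V_l$ contains both $\st(w)$ and $V_J$.
Since $V_j=V_l$, \eqref{eq:orth} gives $\dim V_j>\dim V_J$, contradicting the
choice of $\pair{J,w}$.
\end{proof}

Let $\LL$ be the subfield of $\ns\R$ generated by $\F$ and by the sets $\ns{E_c}$,
for standard $c$.
Notice that $k\subseteq\LL$.

\begin{corollary}\label{cor:lead}
Every element of $\LL$ has a leading term over $k$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:E}, every element of $\LL$ is a quotient of two sums of the form
$y=f_1x_1+\dots+f_mx_m$, with $f_a\in\F$ and $x_a\in\ns{E_c}$ for some standard $c$.
Each $x_a$ is an entry of the product of an internal $c$-lacunary sequence.
The direct sum of these $m$ sequences is $mc$-lacunary.
Let $u$ select from the $a$-th block the row containing $x_a$, for each $a$.
Then, $x_1,\dots,x_m$ are entries of $uP_\infty$, and so $y=p_\infty w$ for some
$w\in\F^{mc}$.
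Apply Proposition~\ref{prop:lead}.
\end{proof}

\section{Semialgebraic images}

In this section we return to $\R$ and prove Theorem~\ref{thm:main}.
Given a finite tuple $\theta$ of real numbers, let $k_\theta$ be the field of real
numbers algebraic over $k(\theta)$.

\begin{lemma}\label{lem:small}
$k_\theta$ has Hausdorff dimension $0$.
\end{lemma}
\begin{proof}
$k_\theta$ is the union of the countably many sets $f(E_c^m)$, where $f:\R^m\to\R$
is definable in $\Rbar$ over $\theta$.
Each such $f$ is locally Lipschitz on each piece of a finite partition of $\R^m$
into $\mathcal C^1$ cells.
The conclusion follows from Lemma~\ref{lem:E}(III).
\end{proof}

\begin{lemma}\label{lem:image}
Let $f:\R^m\to\R$ be definable in $\Rbar$ over $\theta$.
Then, $\cl(f(D_c^m))\subseteq k_\theta$, for every $c$.
\end{lemma}
\begin{proof}
Every nonzero element of the ring $k_\theta[\LL]$ can be written as
$y=\sum_a\kappa_ay_a$, where the $\kappa_a\in k_\theta$ are linearly independent
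over $k$, and $y_a\in\LL$.
By Corollary~\ref{cor:lead}, we can normalize the $y_a$ by some $t^N$, and then the
numbers $\st(t^Ny_a)$ lie in $k$ and are not all zero.
Thus,
\[
\st(t^Ny)=\sum_a\kappa_a\st(t^Ny_a)\neq0 .
\]
So, every element of $k_\theta[\LL]$ has a leading term over $k_\theta$.

Let $z\in\cl(f(D_c^m))$.
Then, $z=\st(f(x))$ for some $x\in\ns{D_c}^m\subseteq\LL^m$.
Since $f(x)$ is algebraic over $\Q(\theta,x)$, it is a root of a nonzero polynomial
with coefficients in $k_\theta[\LL]$.
Normalize these coefficients and take standard parts.
We get a nonzero polynomial over $k_\theta$ which vanishes at $z$.
Hence, $z\in k_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y\subseteq\R$ be definable in $\Rb$, with empty interior.
Since the sets $D_c$ increase, $Y$ is definable in $\pair{\Rbar,D_c}^\#$ for some
$c$.
By Lemmas~\ref{lem:small} and~\ref{lem:image}, $\cl(f(D_c^m))$ has Hausdorff
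dimension $0$ for every semialgebraic $f$.
Thus, Fact~\ref{fact:FM} applies, and $\cl(Y)$ is contained in a finite union of
such sets.
\end{proof}

\section{Subshifts}

We now prove Theorem~\ref{thm:dyn}, by showing that its sets come from lacunary
products.

\begin{proviso}
Alphabets have at least two letters.
Until \S\ref{sec:end}, $\varphi$ takes values in $\{0,1\}$.
\end{proviso}

For a finite or infinite word $v=v_0v_1\cdots$, let
$[v]\coloneqq\sum_n\varphi(v_n)t^{n+1}$.
Thus, $[vv']=[v]+t^{|v|}[v']$.
A factor of $v$ \intro{starts at $l$} if it is preceded by exactly $l$ letters.
For a tuple of words $w$, we write $[w]$ for the column of their values.

\begin{lemma}\label{lem:rec}
For every $C$ there is $c$ with the following property.
Let $r\leq C$, $1\leq j_0\leq C$, and let $z_{j_0},\dots,z_J\in\Q^r$ be columns.
Assume that the entries of $z_{j_0}$ are $(C,C)$-sparse, and that
$z_{j+1}=z_j+S_jz_j$, where the entries of $S_j$ are $(C,C2^j)$-sparse and of
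absolute value at most $Ct^{2^j}$.
Then, the entries of $z_J$ belong to $E_c$.
\end{lemma}
\begin{proof}
Let $M_0$ have $z_{j_0}^{\mathsf T}$ as first row and zeros elsewhere.
Let $M_j\coloneqq I+S_j^{\mathsf T}$ for $j_0\leq j<J$, and $M_j\coloneqq I$ for all
other $j$.
The first row of the product is $z_J^{\mathsf T}$.
After padding with an identity block, the sequence is $c$-lacunary for $c$ large
enough.
\end{proof}

\subsection{Interval exchanges and dendric subshifts}

Let $X$ be an infinite minimal subshift, and $\La$ be the set of finite factors of
its points.
The \intro{extensions} of $W\in\La$ are the letters $a$ such that $Wa\in\La$, and
$W$ is \intro{special} if it has at least two extensions.
A suffix of a special word is special.

\begin{definition}
$X$ is \intro{regular from $n_0$ on} if, for every special word $W$ of length at
least $n_0$, there is exactly one letter $a$ such that $aW$ is special, and $aW$
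has the same extensions as $W$.
\end{definition}

$X$ is regular from some $n_0$ on iff it is \intro{eventually dendric} (see
\cite{DP21,DF22}); the reader may take this as the definition.
An Arnoux--Rauzy subshift has one special word of each length, extended by all
letters.
Hence, Arnoux--Rauzy and Sturmian subshifts are regular from $0$ on.

\begin{remark}
Let $T$ be an interval exchange satisfying Keane's condition: the orbits of the
points $\beta_i$ separating its intervals are infinite and disjoint.
Then, $T$ is minimal \cite{Kea75}.
For $W\in\La$, let $J_W$ be the image under $T^{|W|}$ of the interval of points
whose coding begins with $W$.
The intervals $J_{aW}$ partition $J_W$, and none has a point $\beta_i$ as an
endpoint.
The word $W$ is special iff $J_W$ contains some $\beta_i$; if $W$ is long, $J_W$
contains at most one of them.
Thus, the coding of $T$ is regular from some $n_0$ on.
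\end{remark}

\begin{proposition}\label{prop:dendric}
Let $X$ be regular from $n_0$ on.
Then, $K(X,\varphi)\subseteq E_c$, for some $c$ depending only on $|\Al|$ and
$n_0$.
\end{proposition}

The proof uses the standard description of the evolution of Rauzy graphs (see
\cite{DF22}).

\begin{proof}
In this proof, $C$ denotes various constants depending only on $|\Al|$ and $n_0$,
and $n\geq\max(n_0,1)$.
Let $\Ed$ be the set of pairs $e=\pair{W,a}$, where $W$ is special of length $n_0$
and $a$ is an extension of $W$.
Let $W_e(n)$ be the only special word of length $n$ ending with $W$, and let
$a_e\coloneqq a$.
The pairs $\pair{W_e(n),a_e}$ list all special words of length $n$ with all their
extensions.
In particular, $\La$ has at most $Cn$ words of length $n$.

Every word in $\La$ of length $Cn$ has a special factor of length $n$.
Otherwise, some factor of length $n$ is repeated in it, and the continuation of
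this factor is forced forever and periodic.
This is impossible, because $X$ is infinite and minimal.

Let $w_e(n)$ be the shortest word beginning with $a_e$, such that $W_e(n)w_e(n)$
belongs to $\La$ and ends with a special word of length $n$.
It is unique, since each letter after the first is forced, and
$|w_e(n)|\leq Cn$.

Suppose that $Uv\in\La$, and that both $U$ and $Uv$ end with a special word of
length $n$.
Cut $v$ at each place where the last $n$ letters read in $Uv$ form a special word.
This divides $v$ into \intro{$n$-pieces}.
A piece has \intro{type} $e$ if it is preceded by $W_e(n)$ and begins with $a_e$;
it is then equal to $w_e(n)$.
Therefore,
\begin{equation}\label{eq:parse}
[v]=\sum_{e\in\Ed}\Bigl(\sum_l t^l\Bigr)[w_e(n)],
\end{equation}
where $l$ ranges over the places at which a piece of type $e$ starts.
These places correspond to the occurrences of the word $W_e(n)a_e$, of length
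$n+1$.
By Lemma~\ref{lem:AP}, those in a subinterval of $[0,Cn]$ form a bounded number of
arithmetic progressions.
Summing geometric series, we obtain:
\begin{itemize}
\item[($*$)] the part of an inner sum in \eqref{eq:parse} corresponding to a
subinterval of $[0,Cn]$ is $(C',C'n)$-sparse, with $C'$ depending only on $C$.
\end{itemize}

For $m\geq n$, apply this with $U=W_e(m)$ and $v=w_e(m)$, for each $e$.
The inner sums in \eqref{eq:parse} form a matrix $N(n,m)$, with entries in $[0,2]$,
such that $[w(m)]=N(n,m)[w(n)]$.

\smallskip
\emph{Claim.} $\det N(n,m)=1$.

The division of an $m$-piece of type $e$ into $n$-pieces, with their types, depends
only on $e$.
So, $N(n,m+1)=N(m,m+1)N(n,m)$, and it suffices to treat the case $m=n+1$.
Call $e$ terminal if the last $n+1$ letters of $W_e(n)w_e(n)$ form a special word.
If $e$ is not terminal, these letters have only one extension.
Hence, a piece of type $e$ can only be followed by a piece of one type, say
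$\kappa(e)$.
The $n$-pieces of $w_e(n+1)$ thus have types $e,\kappa(e),\kappa^2(e),\dots$, up to
the first terminal one.
Order $\Ed$ by the number of steps needed to reach a terminal type.
Then, $N(n,n+1)$ is triangular, with $1$ on the diagonal.
This proves the claim.

\smallskip
Now fix $x\in X$ and $m=2^J$, and let $n=2^j\leq m$.
Let $v_e(n)$ be the prefix of $w_e(m)$ formed by the $n$-pieces which start at some
$l<n$.
Then,
\[
[v(n)]=A(n)[w(n)],
\]
where $A(n)$ is obtained from $N(n,m)$ by omitting all terms $t^l$ with $l\geq n$.
By the claim, $|\det A(n)-1|\leq Ct^n$.
So, there is $j_0\geq1$, depending only on $|\Al|$ and $n_0$, such that
$2^{j_0}\geq n_0$ and $\det A(n)\geq1/2$ whenever $j_0\leq j\leq J$.
For such $j$, by ($*$) and Remark~\ref{rem:sparse}, the entries of $A(n)^{-1}$ are
$(C,Cn)$-sparse and bounded by $C$.

Let $u(n)$ be the shortest prefix of $x$ which ends with a special word of length
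$n$.
Thus, $n\leq|u(n)|\leq Cn$.
Let $z_j$ be the column formed by $[v(n)]$ and $[u(n)]$.
Suppose that $j_0\leq j<J$.
The word $v_e(2n)$ is $v_e(n)$ followed by some $n$-pieces, and $u(2n)$ is $u(n)$
followed by some $n$-pieces.
In both cases, the added pieces start at places in $[n,Cn]$.
By \eqref{eq:parse} and ($*$),
\[
z_{j+1}-z_j=A'(n)\,[w(n)]=A'(n)A(n)^{-1}[v(n)],
\]
where the entries of $A'(n)$ are $(C,Cn)$-sparse and at most $2t^n$.
The entries of $z_{j_0}$ are values of words of length at most $C$.
By Lemma~\ref{lem:rec}, $[u(2^J)]\in E_c$, with $c$ independent of $x$ and $J$.
Since $E_c$ is closed, $[x]\in E_c$.
\end{proof}

\subsection{Substitutions}

The subshift generated by a primitive substitution $\sigma$ consists of the
sequences all of whose factors occur in words $\sigma^i(a)$.
It is minimal, and it does not change if $\sigma$ is replaced by a power.

\begin{proposition}\label{prop:marked}
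Let $X$ be generated by a primitive substitution $\sigma$, such that the words
$\sigma(a)$ begin with distinct letters.
Then, $K(X,\varphi)\subseteq E_c$ for some $c$.
\end{proposition}
\begin{proof}
Passing to a power, we may assume that $\sigma(a)$ begins with $a$, for every $a$.
Here, $C$ denotes constants depending only on $\sigma$.
For $j\geq1$, let $i$ be least such that all words $\sigma^i(a)$ have length at
least $2^j$, and put $w_a(j)\coloneqq\sigma^i(a)$.
By the Perron--Frobenius theorem, $|w_a(j)|\leq C2^j$.
Thus, $w_a(j+1)$ is $w_a(j)$ followed by at most $C$ words $w_{a'}(j)$.

Let $v$ be a suffix of some $w_a(J)$.
For $j\leq J$, the word $w_a(J)$ is cut into words $w_{a'}(j)$, and each cut for
$j+1$ is also a cut for $j$.
Let $u(j)$ be the shortest prefix of $v$ which has length at least $2^j$ and ends at
a cut for $j$; if $|v|<2^j$, let $u(j)\coloneqq v$.
Then, $u(J)=v$, $|u(j)|\leq C2^j$, and $u(j+1)$ is $u(j)$ followed by at most $C$
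words $w_{a'}(j)$.

In $w_a(j+1)$ and in $u(j+1)$, all the added words start at places in
$[2^j,C2^j]$.
Hence, Lemma~\ref{lem:rec} applies to the columns $z_j$ formed by $[w(j)]$ and
$[u(j)]$.
So, $[v]\in E_c$, with $c$ independent of $v$.
Every prefix of a point $x\in X$ is a prefix of such a word $v$.
Since $E_c$ is closed, $[x]\in E_c$.
\end{proof}

\begin{corollary}\label{cor:binary}
Let $X$ be generated by a primitive substitution $\sigma$ on $\{0,1\}$.
Then, $K(X,\varphi)\subseteq E_c$ for some $c$.
\end{corollary}
\begin{proof}
If the periodic sequences $\sigma(0)^\infty$ and $\sigma(1)^\infty$ are equal, then
$\sigma(0)$ and $\sigma(1)$ are powers of one word.
In this case, $K(X,\varphi)$ is a finite set of rational numbers, and we are done.

Otherwise, we use the usual conjugation of substitutions.
Let $U$ be the longest common prefix of the two sequences, and define $\tau$ by
$\sigma(a)U=U\tau(a)$.
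Since $\sigma(a)^\infty=U\tau(a)^\infty$, the words $\tau(0)$ and $\tau(1)$ begin
with distinct letters.
We have $\sigma(v)U=U\tau(v)$ for every word $v$.
By induction, $\sigma^i(a)U_i=U_i\tau^i(a)$, where $U_1=U$ and
$U_{i+1}=\sigma(U_i)U$.
Thus, $\tau^i(a)$ is a cyclic shift of $\sigma^i(a)$.
It follows that $\tau$ is primitive, and that the minimal subshifts generated by
$\sigma$ and $\tau$ have arbitrarily long common factors.
Hence, they coincide, and Proposition~\ref{prop:marked} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dyn}}\label{sec:end}

$\Rb$ is i-minimal by Theorem~\ref{thm:main}.
Let $X$ be as in (I), (II) or (III).
By Propositions~\ref{prop:dendric} and~\ref{prop:marked} and
Corollary~\ref{cor:binary}, there is $c$ such that $K(X,\varphi_a)\subseteq E_c$ for
the characteristic function $\varphi_a$ of each letter.
For an arbitrary $\varphi:\Al\to\R$, the set $K(X,\varphi)$ is then the image of a
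subset of $E_c^{\Al}$ under a linear map, and so it is definable in $\Rb$.

All Sturmian subshifts are regular from $0$ on.
By Proposition~\ref{prop:dendric}, a single $E_c$ contains all points of $S$ with
$\alpha$ irrational.
The other points of $S$ are limits of these, obtained by letting irrational slopes
decrease to $\alpha$.
Thus, $S\subseteq E_c$.

Finally, if $\inf_kn_{k+1}/n_k>1$, each interval $[2^j,2^{j+1})$ contains boundedly
many $n_k$.
Then, $\sum_k\varepsilon_kt^{n_k}$ is an entry of the product of the matrices
\[
M_j\coloneqq\begin{pmatrix}1&\sum_{2^j\leq n_k<2^{j+1}}\varepsilon_kt^{n_k}\\
0&1\end{pmatrix},
\]
which, after padding, form a $c$-lacunary sequence, with $c$ independent of the
$\varepsilon_k$.
\qed

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
We have just seen that $K$ is contained in a linear image of a power of some $E_c$.
Apply Lemmas~\ref{lem:small} and~\ref{lem:image}.
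\end{proof}

\section{Further questions}\label{sec:questions}

\begin{question}
Is the expansion of $\Rb$ by all restricted analytic functions i-minimal?
\end{question}

This would make Theorem~\ref{thm:dyn} invariant under analytic changes of
coordinates.
Irrational power functions cannot be added, since $\Rb$ defines $b^\Z$
\cite{Hie10}.

\begin{question}
Does Theorem~\ref{thm:dyn} hold for every real base $b>1$?
\end{question}

The essential use of the assumption that $b$ is an integer is in Claim~3 of
Lemma~\ref{lem:lift}.

\begin{question}
Is there an algorithm which decides, given a primitive substitution, $b$, and an
integer-valued $\varphi$, whether $\pair{\Rbar,K(X,\varphi)}$ defines $\N$?
What is the answer for the Rudin--Shapiro sequence?
\end{question}

\section{Pathologies}\label{sec:path}

The matrices in Definition~\ref{def:lac} are close to the identity.
Without this condition, their determinants can multiply leading terms by a fixed
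number at each step, and so create a second scale, independent of $b^\Z$.
This is what happens in Theorem~\ref{thm:three}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\sigma$ be the substitution.
Let $G_j$ be the $3\times3$ matrix whose entry of index $\pair{a,a'}$ is
$[\sigma^j(a)]$, computed with $\varphi=\varphi_{a'}$.
Then, $G_0=tI$ and $G_{j+1}=N(t^{3^j})\,G_j$, where
\[
N(z)\coloneqq\begin{pmatrix}1&z+z^2&0\\0&1&z+z^2\\1+z&0&z^2\end{pmatrix},
\qquad\det N(z)=z^2\bigl(1+(1+z)^3\bigr).
\]
Hence,
\[
\det G_j=2^j\kappa_j\,t^{3^j+2},\qquad
\kappa_j\coloneqq\prod_{i<j}\frac{1+(1+t^{3^i})^3}{2},
\]
and $\kappa_j$ converges to a positive real number.

Let $D\coloneqq K\cup b^\Z\cup\{0\}$.
It is closed.
It is nowhere dense, because $b\geq3$ and the points of $K$ have only the digits
$0$ and $1$.
Some $x\in X$ begins with $\sigma^j(a)$, say $x=\sigma^j(a)x'$.
Then, $[\sigma^j(a)]=[x]-t^{3^j}[x']$.
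Therefore, there is a polynomial $f$ such that $f(D^m)$ contains
$b^n\det G_j$ for all $n\in\Z$ and $j\in\N$, and hence all the numbers
$2^j\kappa_jb^n$.
Since $\log2/\log b$ is irrational and $\kappa_j$ converges, these numbers are dense
in $\R_{>0}$.
By Fact~\ref{fact:dim}, $\pair{\Rbar,b^\Z,K}$ defines $\N$.
\end{proof}

The subshift in Theorem~\ref{thm:three} has linear complexity, as does every
subshift in Theorem~\ref{thm:dyn}.
So, $K$ is covered by a number of intervals of length $b^{-n}$ which is linear in
$n$, exactly like the Fibonacci and Thue--Morse Cantor sets.
Covering numbers therefore cannot tell the two sides of the dichotomy apart, even
among the closed sets invariant under multiplication by~$b$.

\end{document}
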